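\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmCP}{Theorem CP}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pbb}{\mathbb{P}}

\title{A half-page proof of the Campos--Pohoata bound\\ for independent sets in $K_t$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c_{t,t}$ be the infimum, over $K_t$-free graphs, of the probability that $t$ random vertices form an independent set. Campos and Pohoata improved Sawin's upper bound on $c_{t,t}$ using random geometric graphs. We prove the stronger inequality $c_{t,t}\le 3^{t-1}2^{-\binom t2}$ in half a page, from first principles. The graph is an affine form of a construction of Brada\v{c}. In this form independent sets need not be enumerated: the bound is a product of one elementary estimate per vertex.
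\end{abstract}

\section{Introduction}

For $t\ge2$, let $c_{t,t}$ be the infimum, over all $K_t$-free graphs $G$, of the probability that $t$ independent uniformly random vertices of $G$ span no edge. Repeated vertices are allowed. Let $r(t;\ell)$ be the least $N$ such that every $\ell$-coloring of the edges of $K_N$ contains a monochromatic $K_t$. Logarithms are natural.

\paragraph{Previous results.}
Building on Conlon and Ferber~\cite{CF} and Wigderson~\cite{Wig}, Sawin~\cite{Saw} showed that upper bounds on $c_{t,t}$ give lower bounds on $r(t;\ell)$. Using the binomial random graph of density $p$, he proved that $c_{t,t}\le\exp(-\sigma(p)t^2+o(t^2))$, where
\[
\sigma(p)=-\frac{(4\log(1-p)-\log p)\log p}{8\log(1-p)} .
\]
The maximum of $\sigma$ is about $0.383796\log 2$, attained at $p\approx0.455$. The main theorem of Campos and Pohoata improves this exponent.

\begin{thmCP}[{\cite[Theorem 2]{CP}}]
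For every $p\in(0.42,0.5)$ there is $\gamma>0$ such that
\[
c_{t,t}\le\exp\bigl(-(\sigma(p)+\gamma)t^2+o(t^2)\bigr).
\]
\end{thmCP}

Attwa, L\'opez Vidal and Morris~\cite{ALM} proved this independently for the optimal $p$. Both proofs rest on the estimates of Ma, Shen and Xie~\cite{MSX} for random graphs on a high-dimensional sphere. Hunter, Milojevi\'c and Sudakov~\cite{HMS} gave a simpler Gaussian version of those estimates.

Later, Brada\v{c}~\cite[Theorem 1.6]{Bra} proved $r(t;\ell)=\Omega(2^{(\ell-1)t/2})$ for fixed $\ell\ge3$ by an algebraic construction. His method gives $c_{t,t}\le 2^{-t^2/2+o(t^2)}$. To our knowledge, this is the best known exponent and the simplest previous route to Theorem~CP.

\paragraph{This note.}
We give a short, self-contained proof of the following bound.

\begin{theorem}\label{thm:main}
For every $t\ge2$ we have $c_{t,t}\le 3^{t-1}\,2^{-\binom t2}$.
\end{theorem}

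This implies Theorem~CP for every $p\in(0,1)$, with the explicit value $\gamma=\frac12\log2-\sigma(p)$.

What is new is the proof, not the exponent. The idea of giving each vertex two vectors, ordering the vertices, and excluding cliques by a triangular matrix is Brada\v{c}'s. We contribute two simplifications. The first is an adjacency rule under which all the vectors are independent and unconstrained. The second is the one-line estimate~\eqref{eq:row}, which this independence makes immediate and which replaces the enumeration of independent tuples. Section~\ref{sec:compare} compares the proofs.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Give each $v\in\{1,\dots,N\}$ two vectors $x_v,y_v\in\F_2^{\,t-2}$, all $2N$ of them independent and uniformly random. Define a graph $G$ on $\{1,\dots,N\}$ by the rule
\[
\boxed{\ \text{for } u<v:\qquad uv\text{ is an edge}\iff x_u\cdot y_v\ne x_u\cdot y_u .\ }
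\]
Fix any $t$ vertices, and rename them $1,\dots,t$ in increasing order.

\medskip\noindent
\textbf{(a) They never form a clique.}
In a clique, $x_i\cdot y_j=x_i\cdot y_i+1$ for all $i<j$. So the matrix $\bigl(x_i\cdot(y_j+y_t)\bigr)_{1\le i,j\le t-1}$ has ones on the diagonal and zeros above it. Hence $x_1,\dots,x_{t-1}$ are linearly independent, which is impossible in dimension $t-2$.

\medskip\noindent
\textbf{(b) They span no edge with probability at most $3^{t-1}2^{-\binom t2}$.}
They span no edge exactly when all of the events
\[
E_i:\qquad x_i\cdot y_i=x_i\cdot y_{i+1}=\dots=x_i\cdot y_t\qquad\qquad(1\le i\le t-1)
\]
occur. In round $i$, reveal first $x_i$ and then the $t-i+1$ bits appearing in $E_i$.

The vector $x_i$ is independent of the earlier rounds, so it lies in the span of $x_1,\dots,x_{i-1}$ with probability at most $2^{i-1}/2^{t-2}$. If it does not, then the new bits are independent fair coins, given everything revealed before them. Indeed, some vector $z$ is then orthogonal to $x_1,\dots,x_{i-1}$ but not to $x_i$, and adding $z$ to $y_j$ flips $x_i\cdot y_j$ while preserving every other bit of rounds $1,\dots,i$. These coins all agree with probability $2^{-(t-i)}$. Therefore
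\begin{equation}\label{eq:row}
\Pbb(E_i\mid E_1,\dots,E_{i-1})\ \le\ \frac{2^{i-1}}{2^{t-2}}+\frac1{2^{t-i}}\ =\ \frac{3}{2^{t-i}} .
\end{equation}
Multiplying over $i=1,\dots,t-1$ proves (b).

\medskip
Now choose $t$ vertices uniformly at random, independently of each other and of $G$. Two of them coincide with probability at most $t^2/N$. Every outcome of $G$ is $K_t$-free by (a), so averaging over $G$ and using (b) gives
\[
c_{t,t}\le 3^{t-1}2^{-\binom t2}+t^2/N .
\]
Let $N\to\infty$. \qed

\section{Consequences}

\begin{proof}[Proof of Theorem CP, for every $p\in(0,1)$]
Theorem~\ref{thm:main} gives $c_{t,t}\le\exp(-\frac{\log 2}{2}t^2+O(t))$. So we only need to check that $\gamma=\frac12\log2-\sigma(p)$ is positive. With $a=-\log p>0$ and $b=-\log(1-p)>0$,
\[
\sigma(p)=\frac a2-\frac{a^2}{8b}=\frac b2-\frac{(a-2b)^2}{8b}.
\]
If $p<\frac12$, then $\sigma(p)\le b/2<\frac12\log2$. If $p\ge\frac12$, then $\sigma(p)<a/2\le\frac12\log 2$.
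\end{proof}

With Sawin's numerical value of $\max\sigma$, this gives $\gamma>0.08$ for all $p$.

Campos and Pohoata deduce Theorem~CP from a more detailed bound $c_{t,t}\le\exp(-\alpha(p,D)t^2+o(t^2))$ for $p<\frac12$, which they obtain from the sphere graph in~\cite[Theorem 5]{CP}. Theorem~\ref{thm:main} implies that bound as well. Their $\alpha(p,D)$ is defined as a minimum over $\theta\in[0,1]$, and taking $\theta=1$ shows that $\alpha(p,D)\le-\frac12\log(1-p)<\frac12\log2$.

The application to Ramsey numbers follows directly from (a) and (b), without Sawin's reduction. We overlay random copies of $G$, an idea of Alon and R\"odl~\cite{AR} that Wigderson~\cite{Wig} brought to this problem.

\begin{corollary}
For all $t,\ell\ge2$,
\[
r(t;\ell)>\frac te\left(\frac{2^{(t-1)/2}}{3}\right)^{\ell-1}.
\]
\end{corollary}

\begin{proof}
Let $N$ be the integer part of the right-hand side. We must show $r(t;\ell)>N$, and may assume $N\ge t$. Take independent copies $G_1,\dots,G_{\ell-1}$ of $G$ on $\{1,\dots,N\}$. Color each pair with the least $k$ for which it is an edge of $G_k$, and with color $\ell$ if there is no such $k$. By (a), the first $\ell-1$ colors contain no $K_t$. By (b), the expected number of copies of $K_t$ in color $\ell$ is at most
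\[
\binom Nt\Bigl(3^{t-1}2^{-\binom t2}\Bigr)^{\ell-1}
<\left(\frac{eN}{t}\Bigl(\frac{3}{2^{(t-1)/2}}\Bigr)^{\ell-1}\right)^{t}\le1 .
\]
So some outcome has no monochromatic $K_t$.
\end{proof}

This contains the multicolor lower bounds stated in~\cite{CP}, \cite{ALM} and~\cite[Theorem 1.6]{Bra}.

\section{Comparison with the earlier proofs}\label{sec:compare}

\paragraph{The geometric proofs.}
The arguments of~\cite{CP,ALM} start from the clique and independent-set estimates of~\cite{MSX}. They then tune the number of vertices so that cliques are unlikely, optimize over the number of repeated vertices in the sample, expand the result for large dimension, and check a sign numerically. None of these steps occurs here. In particular, $G$ is $K_t$-free for every $N$, so repeated vertices cost nothing. They are the source of the loss in Sawin's bound.

\paragraph{Brada\v{c}'s proof.}
Brada\v{c} starts from the polarity graph of a projective space. He forms a digraph whose vertices are the non-orthogonal pairs $(a,b)$, with an arc from $(a,b)$ to $(a',b')$ when $a\cdot b'=0$. He shows that it has no large transitive tournament, counts its ``forward independent'' tuples, and passes to undirected graphs by ordering and sampling the vertices.

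Our graph samples an affine part of this digraph over $\F_2$, through
\[
a_v=(x_v,\,1+x_v\cdot y_v),\qquad b_v=(y_v,\,1),
\]
and step (a) is his dimension argument~\cite[Lemma 2.2]{Bra} in these coordinates. The rest of the argument is shorter for two reasons.

First, the constraint $a_v\cdot b_v\neq0$ now holds identically. There is no auxiliary digraph to define, no vertex set to count, and no constraint to condition on. The graph is defined in one line from independent random bits.

Second, the count of tuples disappears. Such a count over $\F_2$ sorts the tuples by the ranks of their initial segments and leaves a sum over ranks to be estimated. In~\eqref{eq:row} no rank is tracked, because the same bound holds whatever happened in earlier rounds. To see why so crude a bound suffices, work in dimension $n$. Round $i$ is degenerate with probability at most $2^{i-1-n}$, while truly random bits agree with probability $2^{i-t}$. The ratio $2^{t-1-n}$ does not depend on $i$, and in the dimension $n=t-2$ that excludes $K_t$ it equals $2$. So each vertex costs at most a factor $3$ compared with the binomial random graph of density $\frac12$, and there is nothing to optimize.

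\paragraph{The exponent.}
Sawin~\cite[Lemma 4]{Saw} observed that $c_{t,t}\ge\binom{r(t;2)}{t}^{-1}$. A bound $c_{t,t}\le2^{-(1/2+\varepsilon)t^2}$ would therefore give $r(t;2)\ge2^{(1/2+\varepsilon)t}$. Thus the leading exponent in Theorem~\ref{thm:main} cannot be improved without an exponential improvement of Erd\H{o}s's lower bound~\cite{Erd} for diagonal Ramsey numbers.

\end{document}
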